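\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[]{Small Riesz energy on the sphere,\\ one neighbor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Steinerberger's theorem that there are $n$ points on $\mathbb{S}^2$ whose Riesz $2$-energy is, to second order, at most the value predicted by Brauchart--Hardin--Saff. Every point $x_i$ of our set satisfies
$$ \sum_{j \neq i} \frac{1}{\|x_i - x_j\|^2} \leq \frac{n \log{n}}{4} + c_* n + \mathcal{O}(n^{4/5} \log{n}), \qquad c_* = -0.085768\dots,$$
which also improves the earlier error term $\mathcal{O}(n^{5/6}\log n)$. The reason is that, up to a factor $1 + \mathcal{O}(n^{-1/5})$, the $k$-th nearest neighbor of any point is at least as far away as in the hexagonal lattice of the same density.
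\end{abstract}

\maketitle

\section{Introduction and Results}
How small can the Riesz energy $\sum_{i \neq j} \|x_i - x_j\|^{-2}$ of $n$ points on the unit sphere $\mathbb{S}^2$ be? Kuijlaars--Saff \cite{ks} showed that the minimum is asymptotic to $(n^2 \log n)/4$. According to a conjecture of Brauchart--Hardin--Saff \cite[Conjecture 5]{bhs}, the next term is $c_* n^2$ where, in the closed form given in \cite{stein},
$$ c_* = \log\left( \frac{(2\pi)^{3/4}}{3^{1/4}} \frac{e^{\gamma/2}}{\Gamma(1/3)^{3/2}} \right) = -0.0857684\dots$$
and $\gamma$ is Euler's constant. Upper bounds of the form $(n^2 \log n)/4 + cn^2 + o(n^2)$ were obtained with
\begin{align*}
c &= 0.144\dots && \text{(Alishahi--Zamani \cite{ali}, spherical ensemble)}\\
c &= 0.0598\dots && \text{(de la Torre--Marzo \cite{de}, zeros of random polynomials)}\\
c &= -0.0769\dots && \text{(L\'opez-G\'omez \cite{lo}, diamond ensemble)}\\
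c &= c_* && \text{(Steinerberger \cite{stein}, hexagonal patches).}
\end{align*}
Steinerberger's theorem bounds the contribution of each individual point, with error $\mathcal{O}(n^{5/6} \log n)$. We give a simpler proof, which yields a somewhat smaller error.

\begin{thm} For every $n \geq 2$ there are distinct points $x_1, \dots, x_n \in \mathbb{S}^2$ with
$$ \max_{1 \leq i \leq n} \sum_{j \neq i} \frac{1}{\|x_i - x_j\|^2} \leq \frac{n \log{n}}{4} + c_* n + \mathcal{O}(n^{4/5}\log{n}).$$
\end{thm}

Covering the sphere by pieces of the hexagonal lattice goes back to Habicht and van der Waerden \cite{habicht}, and Kuijlaars--Saff \cite{ks} used this lattice to bound the Riesz $s$-energy for $s>2$. From \cite{stein} we take the lifting of separated lattice pieces from tangent planes, the assignment of a cell to each point, and the idea of reading off the constant at the pole of the lattice zeta function. The factorization of that function is also used in \cite{bhs, ks}, and separated cubes are a familiar tool from Hardin--Saff \cite{hs}.\\

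\textbf{Idea behind the proof.} There are three simplifications.
\begin{enumerate}
\item We leave gaps between the patches that are much wider than the lattice spacing. The near field of a point then lies in its own patch, where the comparison with the lattice is immediate. (In \cite{stein} the near field meets many patches with unrelated orientations, all of which have to be compared with a single lattice.)
\item We compare distances instead of sums. The $k$-th nearest neighbor is matched with the $k$-th shortest lattice vector, so there is no integral to approximate. The area of the gaps and the far field are both controlled by Archimedes' theorem on spherical zones.
\item The lattice sum is compared term by term with the harmonic series. One value of the Fourier series of $\log \Gamma$ then takes the place of the Kronecker limit formula and the Chowla--Selberg formula.
\end{enumerate}
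Implied constants are absolute. We may assume that $n$ is large.

\section{Description of the Points}
We work on the sphere $S \subset \mathbb{R}^3$ of large radius $R$ about the origin and rescale at the end. All distances are Euclidean. By Archimedes' theorem, a slab of width $h$ meets $S$ in a set of area at most $2\pi R h$. For $x,y \in S$ we have $\|x-y\|^2 = 2R(R - \langle y, x/R\rangle)$, so the points of $S$ within distance $r$ of $x$ lie in a slab of width $r^2/(2R)$. Hence
\begin{equation} \label{cap}
\operatorname{area} \left\{ y \in S : \|x-y\| \leq r \right\} \leq \pi r^2 \qquad \text{for all } x \in S \text{ and } r > 0.
\end{equation}
We normalize the hexagonal lattice as
$$ \Lambda = \sqrt{\alpha} \left( \mathbb{Z} + e^{\pi i/3} \mathbb{Z} \right), \qquad \alpha = \frac{2\pi}{\sqrt{3}}.$$
Its points are the centers of a tiling of the plane by closed regular hexagons of area $\pi$ and circumradius $\sqrt{\alpha/3} < 1.1$.\\

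\textbf{Construction.} Put $w = R^{2/5}$ and consider the cubes
$$ v + [0,w^2]^3, \qquad v \in (w^2 + w)\mathbb{Z}^3.$$
A \emph{patch} is a nonempty intersection of $S$ with one of these cubes. Patches have diameter at most $\sqrt{3} w^2$ and are at distance at least $w$ from one another.

For each patch $Q$, choose any $p \in Q$ and place a copy of the hexagonal tiling in the tangent plane at $p$. Keep the hexagons that meet the orthogonal projection of $Q$. They lie in the disk $D$ of radius $2w^2$ about $p$. Since $w^2 = o(R)$, the hemisphere centered at $p$ contains $Q$. Taking $p$ as the origin of the tangent plane, the part of this hemisphere over $D$ is the graph of $f(u) = R - \sqrt{R^2 - \|u\|^2}$, and
$$ \|\nabla f\|^2 = \mathcal{O}(w^4/R^2) = \mathcal{O}(1/w) \qquad \text{on } D.$$
Lifting from $D$ to the hemisphere therefore multiplies distances and areas by factors between $1$ and $1 + \mathcal{O}(1/w)$. We call the lifts of the kept hexagons the \emph{cells} of $Q$, and the lifts of their centers the \emph{centers} of these cells. Let $X \subset S$ be the set of all centers, over all patches.\\

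\textbf{Properties.} For large $R$ the following hold.
\begin{enumerate}
\item[(a)] Each cell has area between $\pi$ and $\pi + \mathcal{O}(1/w)$ and lies within distance $2$ of its center.
\item[(b)] Cells of different patches are at distance at least $w/2$. In particular, all cells have disjoint interiors.
\item[(c)] We have $\# X \geq 4R^2 - C R^{8/5}$ for an absolute constant $C>0$.
\end{enumerate}
Property (a) follows from the bounds on the lift. Each cell of $Q$ meets $Q$ and has diameter at most $4$, so (b) holds because $w - 8 \geq w/2$. For (c), observe that the cells of $Q$ cover $Q$. The part of $S$ outside all patches is covered by $\mathcal{O}(R/w^2)$ slabs of width $w$, so by Archimedes' theorem its area is $\mathcal{O}(R^2/w)$. Thus
$$ \# X \geq \frac{4\pi R^2 - \mathcal{O}(R^2/w)}{\pi + \mathcal{O}(1/w)} = 4R^2 - \mathcal{O}(R^{8/5}).$$

Given a large $n$, we now fix $R$ by
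\begin{equation} \label{radius}
4R^2 = n + Cn^{4/5}, \qquad \text{so that} \qquad 1/w = \mathcal{O}(n^{-1/5}).
\end{equation}
Then $R^2 \leq n$, and (c) gives $\# X \geq n$. Choose any $n$ distinct points $y_1, \dots, y_n \in X$. The points in the Theorem are $x_i = y_i/R$.

\section{The Lattice Lemma}
Let $\ell_1 \leq \ell_2 \leq \dots$ be the lengths of the nonzero vectors of $\Lambda$, listed with multiplicity.

\begin{lemma} We have $|\ell_k - \sqrt{k}| \leq 2$ for all $k \geq 1$, and
$$ \sum_{k=1}^{n-1} \frac{1}{\ell_k^2} = \log n + 4c_* + \mathcal{O}(n^{-1/2}).$$
\end{lemma}

Two textbook formulas are used, and only to evaluate the constant. Let $\chi(m) = 0, 1, -1$ for $m \equiv 0,1,2 \pmod 3$, respectively. The first formula (see \cite[Chapter 3]{berndt}) is
\begin{equation} \label{reps}
\#\left\{(a,b) \in \mathbb{Z}^2 : a^2 + ab + b^2 = m\right\} = 6 \sum_{d \mid m} \chi(d) \qquad (m \geq 1).
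\end{equation}
The second is Kummer's Fourier series (see \cite[\S 1.7]{aar}): for $0<t<1$,
\begin{equation} \label{kummer}
\log \Gamma(t) = \Big(\frac12 - t\Big)(\gamma + \log 2\pi) + \frac12 \log \frac{\pi}{\sin \pi t} + \sum_{m=1}^{\infty} \frac{\log m}{m} \frac{\sin 2\pi m t}{\pi}.
\end{equation}

\begin{proof}
The hexagons around the first $k$ nonzero vectors lie in the disk of radius $\ell_k + 2$ about the origin, so $\pi k \leq \pi(\ell_k+2)^2$. If $\ell_k > 2$, the disk of radius $\ell_k - 2$ is covered by the hexagons whose centers have length less than $\ell_k$. There are at most $k$ of these, counting the one at the origin, so $\pi (\ell_k - 2)^2 \leq \pi k$. This proves the first claim.

Consequently $\ell_k^{-2s} - k^{-s} = \mathcal{O}(k^{-3/2})$ uniformly for $1 \leq s \leq 2$. The function
$$ \Delta(s) = \sum_{k=1}^{\infty} \left( \frac{1}{\ell_k^{2s}} - \frac{1}{k^s} \right)$$
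is therefore continuous on $[1,2]$, and
$$ \sum_{k=1}^{n-1} \frac{1}{\ell_k^2} = \sum_{k=1}^{n-1} \frac1k + \Delta(1) + \mathcal{O}(n^{-1/2}) = \log n + \gamma + \Delta(1) + \mathcal{O}(n^{-1/2}).$$

We have to show that $\gamma + \Delta(1) = 4c_*$. Since $\chi$ has bounded partial sums, the series $L(s) = \sum_{m \geq 1} \chi(m) m^{-s}$ converges and can be differentiated termwise for $s>0$. By \eqref{reps}, for $s>1$,
$$ \Delta(s) = \zeta(s) \left( F(s) - 1 \right), \qquad \text{where} \qquad F(s) = 6 \alpha^{-s} L(s).$$
As $s \to 1^+$, we have $(s-1)\zeta(s) \to 1$ and $\Delta(s) \to \Delta(1)$. This forces $F(1) = 1$ and
$$ \Delta(1) = F'(1) = \frac{6L'(1)}{\alpha} - \log \alpha.$$
Now take $t = 1/3$ in \eqref{kummer}. Since $\pi/\sin(\pi/3) = \alpha$ and $\sin(2\pi m/3)/\pi = \chi(m)/\alpha$,
$$ \log \Gamma(1/3) = \frac{\gamma + \log 2\pi}{6} + \frac{\log \alpha}{2} - \frac{L'(1)}{\alpha}.$$
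Eliminating $L'(1)$ from the last two equations gives
\[ \gamma + \Delta(1) = 2\gamma + \log 2\pi + 2 \log \alpha - 6 \log \Gamma(1/3) = \log \frac{(2\pi)^3 e^{2\gamma}}{3\, \Gamma(1/3)^6} = 4c_*. \qedhere \]
\end{proof}

\section{Comparing distances: the near field and the far field}
Fix $i$, and let $d_1 \leq \dots \leq d_{n-1}$ be the distances from $y_i$ to the other points $y_j$. We claim that
\begin{equation} \label{compare}
\ell_k \leq \left(1 + \frac{8}{w}\right) d_k \qquad \text{for all } 1 \leq k \leq n-1.
\end{equation}
To see this, consider the $k$ nearest neighbors of $y_i$, with ties broken arbitrarily.\\

\textbf{Near field: $d_k < w/2$.} By (b), these $k$ points come from the same patch as $y_i$, so they and $y_i$ were lifted from one copy of $\Lambda$. Lifting does not decrease distances. Hence $\Lambda$ contains $k$ distinct nonzero vectors of length at most $d_k$, that is, $\ell_k \leq d_k$.\\

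\textbf{Far field: $d_k \geq w/2$.} By (a) and (b), the cells of these $k$ points have disjoint interiors, have area at least $\pi$ each, and lie within distance $d_k + 2$ of $y_i$. So \eqref{cap} gives $\pi k \leq \pi (d_k+2)^2$, and by the Lemma
$$ \ell_k \leq \sqrt{k} + 2 \leq d_k + 4 \leq \left(1 + \frac{8}{w}\right) d_k.$$

\section{Completing the proof}
For every $i$, we obtain from \eqref{compare}, \eqref{radius} and the Lemma that
\begin{align*}
\sum_{j \neq i} \frac{1}{\|x_i - x_j\|^2} &= R^2 \sum_{k=1}^{n-1} \frac{1}{d_k^2} \leq R^2 \left(1 + \frac{8}{w}\right)^2 \sum_{k=1}^{n-1} \frac{1}{\ell_k^2} \\
&= \frac{n}{4} \left(1 + \mathcal{O}(n^{-1/5})\right) \left( \log n + 4c_* + \mathcal{O}(n^{-1/2}) \right) \\
&= \frac{n \log n}{4} + c_* n + \mathcal{O}(n^{4/5} \log n).
\end{align*}
This proves the Theorem. \qed

\end{document}
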